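\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,linktocpage=true]{hyperref}

\title[Classification by the Bivariant Cuntz Semigroup]{A Short Proof of Classification by the Bivariant Cuntz Semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Cs}{C$^*$}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\U}{\mathcal U}
\newcommand{\norm}[1]{\left\Vert{#1}\right\Vert}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\begin{abstract}
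We give a short and elementary proof of the theorem of Bosa, Tornetta and Zacharias that two separable, unital, stably finite \Cs-algebras are isomorphic exactly when their bivariant Cuntz semigroup has a strictly invertible element. The proof is a single back-and-forth argument, carried out directly on the given maps, followed by the Schwarz inequality. It uses no structure theory of order zero maps. In fact it applies to arbitrary completely positive maps between separable, unital, finite \Cs-algebras.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Comparison of positive elements in a \Cs-algebra goes back to Cuntz \cite{cuntz78}. The semigroup built from it became prominent in the Classification Programme after Toms used it to separate simple nuclear \Cs-algebras that K-theory and traces cannot tell apart \cite{toms}. In \cite{btz}, Bosa, Tornetta and Zacharias extended Cuntz comparison from positive elements to completely positive contractions of order zero, and so obtained a bivariant semigroup $WW(A,B)$ modelled on KK-theory. Their main classification result \cite[Theorem 6.13]{btz} says that separable, unital, stably finite \Cs-algebras $A$ and $B$ are isomorphic if and only if $WW(A,B)$ has a strictly invertible element. It is a counterpart of the Kirchberg--Phillips theorem for finite algebras. The result comes from Tornetta's thesis \cite{thesis}, and an equivariant version is given in \cite{tornetta}.

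A strictly invertible element is given by order zero maps $\phi:A\to B$ and $\psi:B\to A$ that are inverse to each other up to Cuntz equivalence. The proof in \cite{btz} then has four stages. The structure theorem of Winter and Zacharias \cite{wz}, which builds on work of Wolff \cite{wolff}, attaches $*$-homomorphisms to $\phi$ and $\psi$. These are shown to be unital and still inverse to each other up to Cuntz equivalence \cite[Proposition 6.2]{btz}. Cuntz equivalence is next improved to approximate unitary equivalence \cite[Lemma 6.11]{btz}. Finally, Elliott's intertwining theorem \cite{elliott10} is quoted. The proof of the equivariant version also passes through $*$-homomorphisms.

The aim of this note is to dispense with the first three stages and to carry out the last one by hand. Homomorphisms are needed in the usual intertwining because a correction made at one step has to be pushed through the next map, by the identity $\psi(y^*by)=\psi(y)^*\psi(b)\psi(y)$. However, if $y$ is invertible, one can simply \emph{undo} the correction before applying $\psi$, and this asks nothing of $\psi$. We therefore let invertible elements act on both sides of the given maps. The intertwining then runs on unital completely positive maps, and multiplicativity appears only in the limit.

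The resulting proof takes about a page and quotes only textbook facts. It also needs weaker hypotheses: the maps need not have order zero, only one half of each Cuntz equivalence is used, and finiteness replaces stable finiteness.

Several ingredients are due to others. The back-and-forth estimate is Elliott's \cite{elliott93,elliott10} (see also \cite[Section 2.3]{rordam}). The use of finiteness to invert the elements implementing a Cuntz subequivalence is taken from \cite{btz}. That a unital complete order isomorphism of \Cs-algebras is multiplicative is a classical result of Kadison and Choi \cite{kadison,choi}, whose short proof we repeat; it plays a similar part in the study of completely positive inductive systems \cite{courtney}. The contribution of this note is the two-sided action in Definition \ref{def:orbit} and Lemma \ref{lem:step}, which lets these ingredients be applied with no preparation.

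\subsection*{Outline of the paper}
\textbf{Section 2} recalls the definitions and the standard facts that we need. \textbf{Section 3} contains the whole proof of the classification theorem. In \textbf{Section 4}, which that proof does not use, we show that every strictly invertible element is the class of an isomorphism, and we comment on group actions.

\subsection*{Notation}
As in \cite{btz}, separability of all \Cs-algebras is a standing assumption. Numbered references to \cite{btz} are to the arXiv version of February 2016. We abbreviate completely positive to c.p., and add u.\ for unital and c.\ for contractive. Composition of maps is written as juxtaposition, and convergence of maps is always pointwise in norm.

\begin{enumerate}[align=parleft,labelwidth=3.5em,leftmargin=4.5em]
\item[$\Ad_x$] The c.p.\ map $a\mapsto x^*ax$. If $x$ is invertible, then $\Ad_x^{-1}=\Ad_{x^{-1}}$.
\item[$\GL(A)$] The group of invertible elements of a unital \Cs-algebra $A$.
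\item[$K$] The compact operators on $\ell^2(\mathbb N)$.
\end{enumerate}

\section{Definitions and Properties}

The following relation is defined in \cite{btz} for maps of order zero, that is, for c.p.\ maps which send orthogonal positive elements to orthogonal ones. It makes sense for all c.p.\ maps.

\begin{definition}[Cuntz comparison]
For c.p.\ maps $\phi,\phi':A\to B$ we write $\phi\precsim\phi'$ if $\Ad_{b_n}\phi'\to\phi$ for some sequence $(b_n)$ in $B$, not necessarily bounded. We write $\phi\sim\phi'$ if $\phi\precsim\phi'$ and $\phi'\precsim\phi$.
\end{definition}

The elements of $WW(A,B)$ are the $\sim$-classes of c.p.c.\ order zero maps from $A\otimes K$ to $B\otimes K$. Its semigroup structure will not be needed.

\begin{definition}[Strict invertibility, {\cite[Definition 6.3]{btz}}]\label{def:strict}
A class in $WW(A,B)$ is \emph{strictly invertible} if it has the form $[\phi\otimes\id_K]$, where $\phi:A\to B$ and $\psi:B\to A$ are c.p.c.\ order zero maps with
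$$\psi\phi\sim\id_A\qquad\text{and}\qquad\phi\psi\sim\id_B.$$
\end{definition}

A unital \Cs-algebra is \emph{finite} if all its isometries are unitaries. In particular, unital stably finite \Cs-algebras are finite. We use two standard facts.

\begin{enumerate}[(F1)]
\item A u.c.p.\ map $\theta$ is contractive and satisfies the Schwarz inequality $\theta(a)^*\theta(a)\leq\theta(a^*a)$ \cite[Propositions 3.3 and 3.6]{paulsen}.
\item A left invertible element $x$ of a finite \Cs-algebra is invertible. Indeed, $x^*x$ is invertible, and $x(x^*x)^{-1/2}$ is an isometry, hence a unitary.
\end{enumerate}

\section{Classification Results}

We begin by describing the maps that will be intertwined.

\begin{definition}\label{def:orbit}
For a c.p.\ map $\phi:A\to B$ between unital \Cs-algebras, let $\U(\phi)$ be the set of all \emph{unital} maps of the form
$$\Ad_y\,\phi\,\Ad_x,\qquad x\in\GL(A),\ y\in\GL(B).$$
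\end{definition}

All members of $\U(\phi)$ are u.c.p. The next lemma provides one step of the intertwining.

\begin{lemma}\label{lem:step}
Let $A$ and $B$ be unital \Cs-algebras with $A$ finite, and let $\phi:A\to B$ and $\psi:B\to A$ be c.p.\ maps with $\id_A\precsim\psi\phi$. Then
\begin{enumerate}[{\rm (i)}]
\item $\psi(1)$ is invertible, so that $\U(\psi)$ contains $\Ad_{\psi(1)^{-1/2}}\psi$;
\item for every $\sigma\in\U(\phi)$ there are $\tau_n\in\U(\psi)$ with $\tau_n\sigma\to\id_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $x_n\in A$ with $\Ad_{x_n}\psi\phi\to\id_A$. Since $x_n^*\psi\phi(1)x_n\to1$, we may drop finitely many terms and assume that these elements are invertible. Then each $x_n$ is left invertible, hence invertible by (F2). It follows that $\psi\phi(1)$ is invertible, and the inequality $0\leq\psi\phi(1)\leq\norm{\phi(1)}\psi(1)$ gives (i).

For (ii), write $\sigma=\Ad_y\,\phi\,\Ad_x$ and put $\rho_n:=\Ad_x^{-1}\Ad_{x_n}\psi\,\Ad_y^{-1}$. Then
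$$\rho_n\sigma=\Ad_x^{-1}\,(\Ad_{x_n}\psi\phi)\,\Ad_x\to\id_A.$$
As $\sigma$ is unital, the positive elements $k_n:=\rho_n(1)=\rho_n\sigma(1)$ tend to $1$. So, for large $n$, the maps $\tau_n:=\Ad_{k_n^{-1/2}}\rho_n$ are defined and lie in $\U(\psi)$, and $\tau_n\sigma\to\id_A$.
\end{proof}

Applying this lemma alternately in the two directions produces the isomorphism.

\begin{theorem}\label{thm:cp}
Let $A$ and $B$ be separable, unital, finite \Cs-algebras, and let $\phi:A\to B$ and $\psi:B\to A$ be c.p.\ maps with $\id_A\precsim\psi\phi$ and $\id_B\precsim\phi\psi$. Then some sequence in $\U(\phi)$ converges to a $*$-isomorphism $\alpha:A\to B$.
\end{theorem}

\begin{proof}
Set $(C_n,\U_n):=(A,\U(\phi))$ for even $n$ and $(C_n,\U_n):=(B,\U(\psi))$ for odd $n$. Fix a dense sequence in $A$ and one in $B$. The hypotheses are symmetric, so Lemma \ref{lem:step} applies in both directions. By part (i) we can pick $\theta_0\in\U_0$, and we put $F_0:=\varnothing$. Given $\theta_n\in\U_n$ and a finite set $F_n\subset C_n$, part (ii) provides $\theta_{n+1}\in\U_{n+1}$ with
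\begin{equation}\label{eq:step}
\norm{\theta_{n+1}\theta_n(c)-c}\leq2^{-n},\qquad\forall c\in F_n.
\end{equation}
Let $F_{n+1}$ consist of $\theta_n(F_n)$ and the first $n+1$ terms of the dense sequence in $C_{n+1}$, and continue. For $c\in F_n$, contractivity and \eqref{eq:step} give
\begin{align*}
\norm{\theta_{n+2}(c)-\theta_n(c)}
&\leq\norm{\theta_{n+2}\bigl(c-\theta_{n+1}\theta_n(c)\bigr)}
+\norm{\theta_{n+2}\theta_{n+1}\bigl(\theta_n(c)\bigr)-\theta_n(c)}\\
&\leq2^{-n}+2^{-n-1}.
\end{align*}
Thus the sequences of contractions $(\theta_{2n})$ and $(\theta_{2n+1})$ converge on dense sets, and hence everywhere, to u.c.p.\ maps $\alpha:A\to B$ and $\beta:B\to A$. Passing to the limit in \eqref{eq:step} along even and along odd $n$ yields $\beta\alpha=\id_A$ and $\alpha\beta=\id_B$.

Finally, for $a\in A$ the Schwarz inequality gives
$$a^*a=\beta\alpha(a)^*\beta\alpha(a)\leq\beta\bigl(\alpha(a)^*\alpha(a)\bigr)\leq\beta\alpha(a^*a)=a^*a.$$
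Equality holds throughout and $\beta$ is injective, so $\alpha(a)^*\alpha(a)=\alpha(a^*a)$. By polarization, $\alpha(a)^*\alpha(a')=\alpha(a^*a')$ for all $a,a'\in A$. Hence the unital bijection $\alpha$ is a $*$-isomorphism.
\end{proof}

The classification theorem is a special case.

\begin{theorem}[Bosa--Tornetta--Zacharias]\label{thm:classification}
Two separable, unital, stably finite \Cs-algebras $A$ and $B$ are isomorphic if and only if $WW(A,B)$ contains a strictly invertible element.
\end{theorem}

\begin{proof}
If $\alpha:A\to B$ is a $*$-isomorphism, then $\phi=\alpha$ and $\psi=\alpha^{-1}$ satisfy Definition \ref{def:strict}. Conversely, any maps $\phi$ and $\psi$ as in that definition satisfy the hypotheses of Theorem \ref{thm:cp}.
\end{proof}

\section{Further Consequences}

The information about $\phi$ that is established first in \cite{btz} can be read off from Lemma \ref{lem:step}, again without the order zero condition.

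\begin{proposition}\label{prop:lift}
In the situation of Theorem \ref{thm:cp}, put $h:=\phi(1)$. Then $\pi:=\Ad_{h^{-1/2}}\phi$ is a unital $*$-homomorphism, and $\Ad_{u_n}\pi\to\alpha$ for some unitaries $u_n\in B$.
\end{proposition}

\begin{proof}
We use Lemma \ref{lem:step} in both directions. It shows that $h$ is invertible and that $\pi\in\U(\phi)$. It also shows that every $\tau\in\U(\psi)$ is isometric, because $\tau$ is contractive and $\sigma_n\tau\to\id_B$ for some contractions $\sigma_n$. Choose $\tau_n\in\U(\psi)$ with $\tau_n\pi\to\id_A$. For $a\in A$, put $d:=\pi(a^*a)-\pi(a)^*\pi(a)$. By the Schwarz inequality,
$$0\leq\tau_n(d)\leq\tau_n\pi(a^*a)-\tau_n\pi(a)^*\tau_n\pi(a)\to0.$$
Since $\norm{\tau_n(d)}=\norm d$, we get $d=0$, and $\pi$ is a $*$-homomorphism by polarization.

A member $\Ad_y\,\phi\,\Ad_x$ of $\U(\phi)$ therefore equals $\Ad_u\pi$, where $u:=\pi(x)h^{1/2}y$ is invertible. This map is unital, so $u^*u=1$ and $u$ is a unitary. The last claim follows because $\alpha$ is a limit of members of $\U(\phi)$.
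\end{proof}

\begin{corollary}
For separable, unital, finite \Cs-algebras $A$ and $B$, the strictly invertible elements of $WW(A,B)$ are exactly the classes $[\alpha\otimes\id_K]$ with $\alpha:A\to B$ a $*$-isomorphism.
\end{corollary}

\begin{proof}
Such classes are clearly strictly invertible. Conversely, let $\phi$ and $\psi$ be as in Definition \ref{def:strict}, and take $\alpha$, $h$ and $u_n$ as above. With $b_n:=h^{-1/2}u_n$ we have $\Ad_{b_n}\phi\to\alpha$. Since the $u_n$ are unitaries, also $\Ad_{u_n^*}\alpha\to\pi$, that is, $\Ad_{b_n^{-1}}\alpha\to\phi$. The sequences $(b_n)$ and $(b_n^{-1})$ are bounded. Tensoring them with a contractive approximate unit of $K$ therefore gives $\phi\otimes\id_K\sim\alpha\otimes\id_K$.
\end{proof}

\begin{remark}
The relations in Definition \ref{def:strict} could instead be required after tensoring with $K$, as in the description of strict invertibility through the scale of $WW(A,B)$ in \cite{btz}. This changes nothing above. Indeed, suppose that $z_n\in A\otimes K$ implement $\id_{A\otimes K}\precsim\psi\phi\otimes\id_K$, and let $e\in K$ be a minimal projection. Define $x_n\in A$ by $x_n\otimes e=(1\otimes e)z_n(1\otimes e)$. Evaluating at $a\otimes e$ and compressing by $1\otimes e$ gives $x_n^*\psi\phi(a)x_n\to a$, so $\id_A\precsim\psi\phi$. The same applies to $B$.
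\end{remark}

\begin{remark}
Suppose that a group acts on $A$ and $B$, that $\phi$ and $\psi$ are equivariant, and that the two subequivalences in Theorem \ref{thm:cp} are implemented by invariant elements. Allow only invariant $x$ and $y$ in Definition \ref{def:orbit}. Then the elements $\phi(1)$, $\psi(1)$ and $k_n$ are invariant, and every map in Section 3 is equivariant. The same proof thus gives an equivariant isomorphism. For order zero maps and compact groups, compare \cite[Theorem 5.7]{tornetta}.
\end{remark}

\end{document}
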